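\documentclass{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\res}{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Every Lower Semicontinuous Cohesive Energy is a Phase-Field Limit}
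\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the reconstruction problem for vectorial cohesive fracture. For maps from $\R^n$ to $\R^N$ with $n,N\ge2$, we prove that a cohesive energy with bulk, Cantor and surface parts is the $\Gamma$-limit of local first-order functionals of the displacement and of one scalar phase field if and only if it is lower semicontinuous. The surface density $g(\zeta,\nu)$ need not be monotone, concave or of product form, and the bulk density is prescribed as well. The same holds on $BD$ in linearized elasticity. We also give an explicit Ambrosio--Tortorelli functional with one auxiliary field which approximates all these energies, and superlinear ones too. Finally, we show that the scalar laws produced by the usual models with a degradation factor are exactly the concave ones, and we give an inversion formula valid for all of them.
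\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of fracture \cite{FM98,BFM08}, equilibria minimize the sum of a bulk energy and a surface energy. In the cohesive models that go back to \cite{Dug60,Bar62} the cost of a crack depends on its opening, and the energy of $u\colon\Omega\subset\R^n\to\R^N$ reads
\begin{equation}\label{e:F}
\Fm(u;\Omega)=\int_\Omega W(\nabla u)\dd x+\int_\Omega W^\infty(\mathrm dD^cu)+\int_{J_u\cap\Omega}g([u],\nu_u)\dd\Hn .
\end{equation}
The density $g$ is the main constitutive datum. It fixes strength, softening and toughness for each orientation of the crack and each combination of opening and sliding.

Such energies are usually computed through phase-field regularizations, modelled on the functional of Ambrosio and Tortorelli \cite{AT90}. In the cohesive case, $\Gamma$-convergence was proved for models with linear growth in \cite{ABS99,AF02} and for models with plastic strain in \cite{DOT16}. For models with quadratic growth it was proved in \cite{CFI16,ACF1} in the scalar case and in \cite{CFI24,Col26} in the vectorial case. The most general of these vectorial families is that of Colasanto \cite{Col26},
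\begin{equation}\label{e:classical}
\int_\Omega\Big(\varphi(\eps f^2(v))\Phi(\nabla u)+\frac{\omega(1-v)}{4\eps}+\eps\gamma(\nabla v)^2\Big)\dd x .
\end{equation}
Its limit has the form \eqref{e:F}, with $g$ given by a cell problem.

In applications the question is the inverse one: $g$ is given, and a phase-field model is sought. In one dimension this was studied in \cite{Wu17} and related to an Abel equation in \cite{FFL21}. It was solved rigorously in \cite{ACF2} for a class of concave $C^1$ laws $g_0$, subject to a regularity and a convexity condition on an auxiliary function built from $g_0\circ(g_0')^{-1}$. In \cite{Col26} this solution is transferred to the vectorial laws $\gamma(\nu)g_0(|\zeta|)$. These laws do not distinguish opening from sliding. Much recent work in mechanics aims at more flexible multiaxial responses, see \cite{ABPU26,BM26} and the references there. However, we know of no local phase-field approximation theorem for a general mixed-mode law; for nonlocal approximations see \cite{CT99}. Conti, Focardi and Iurlano \cite{CFI24} remark that they do not expect their model to reach all energies \eqref{e:F}. It is natural to ask which ones can be reached by phase-field functionals at all.

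We prove that lower semicontinuity is the only restriction. If $n,N\geq2$, every lower semicontinuous energy \eqref{e:F} with cohesive growth is the $\Gamma$-limit of functionals
\begin{equation}\label{e:Fk}
\Fm_k(u,v;\Omega)=\int_\Omega L_k(v,\nabla u,\nabla v)\dd x,\qquad 0\le v\le1,
\end{equation}
with continuous integrands of quadratic growth (Theorem~\ref{t:main}). The unknowns are those of \eqref{e:classical}, and $L_k$ depends neither on $x$ nor on $u$. The same construction works for the symmetrized gradient (Theorem~\ref{t:BD}). These are closure theorems, in the spirit of the one in \cite{CS03} for linear elasticity.

The difficulty is that a planar profile of a scalar phase field has no memory. It can be cut at any level of $v$, and pieces can be removed or inserted there, which forces relations between the costs of different openings. We obtain a memory from the compatibility of gradients. The range of $v$ is divided into $k$ intervals, and each is assigned an opening $\zeta_i$ and a normal $\nu_i$. The $i$-th interval can be crossed in two modes: the \emph{opening mode} produces the jump $\zeta_i$, and the \emph{transit mode} produces almost no jump. The strains of the two modes are incompatible. By a transition layer estimate of the type proved by Ball and James \cite{BJ15}, changing mode during a crossing is expensive, and this gives the lower bound. For the upper bound, the crack is covered by thin lenses whose boundaries can be crossed in the transit mode.

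If one auxiliary field $w\colon\Omega\to\R^N$ is allowed, there is a much simpler model (Theorem~\ref{t:explicit}):
\begin{equation}\label{e:G}
\int_\Omega\Big(v(2-v)W(\nabla u)+(1-v)^2\big(W(\nabla w)+|u-w|^2\big)+\frac{(1-v)^2}{\eps}+\eps\,g(u-w,\nabla v)^2\Big)\dd x .
\end{equation}
Here $w$ is the displacement of the damaged material. The law $g$ enters directly, with no inversion, and the model inherits the symmetries of $W$ and $g$. An auxiliary field for the opening, with an associated inelastic strain, was used for numerical purposes in \cite{VdB13}. The description of a discontinuous function by two smooth ones appears in \cite{VC02}. Both of our lower bounds use the coarea argument of \cite{Mod87}.

Finally, we determine what the models \eqref{e:classical} themselves can do (Theorem~\ref{t:classical}). The associated scalar law is always concave, and every bounded concave law with finite positive slope at the origin occurs. So the further assumptions of \cite{ACF2,Col26} are unnecessary when the damage potential is prescribed. On the other hand, the toughness of \eqref{e:classical} never depends on the direction of the jump, so a larger class of models is needed for Theorem~\ref{t:main}.

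We point out three limitations. The integrands $L_k$ are neither convex nor invariant under finite rotations, and they are not intended for computation; \eqref{e:G} is the natural candidate for that. The case $N=1$ is covered by Theorem~\ref{t:explicit} but not by Theorem~\ref{t:main}. In linearized elasticity we identify the limit of \eqref{e:Fk} only on $BD$.

\section{Setting and statement of results}

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary. We write $|E|$ for the Lebesgue measure of $E$ and $\Pi_\nu$ for the hyperplane orthogonal to $\nu$. We set
\[
u_{\zeta,\nu}(x):=\zeta\one_{\{x\cdot\nu>0\}},\qquad \cl(t):=(t\vee0)\wedge1 ,
\]
and denote by $\phi_h$ a standard mollifier supported in $B_h$. For $BV$, $SBV$ and $GBV$ we refer to \cite{AFP00}, and for $BD$ to \cite{ACD97}. All $\Gamma$-limits are taken in $L^1$.

\subsection{The vectorial phase-field energies}

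We treat two kinematics together:
\begin{itemize}
\item[(NL)] $\PP\xi:=\xi$ and $X(\Omega):=BV(\Omega;\R^N)$;
\item[(LE)] $N=n$, $\PP\xi:=\frac12(\xi+\xi^{\mathsf T})$ and $X(\Omega):=BD(\Omega)$.
\end{itemize}
In case (LE), $\nabla u$ and $D^cu$ in \eqref{e:F} stand for the absolutely continuous and the Cantor part of $\PP Du$. We assume that, for some $K\geq1$:
\begin{itemize}
\item[(H1)] $W\colon\R^{N\times n}\to[0,\infty)$ is $K$-Lipschitz and $W=W\circ\PP$;
\item[(H2)] $g\colon\R^N\times\Sf^{n-1}\to[0,\infty)$ is continuous and $g(-\zeta,-\nu)=g(\zeta,\nu)\le K|\zeta|$.
\end{itemize}
We set $W^\infty(\xi):=\limsup_{t\to\infty}W(t\xi)/t$, and extend $g(\zeta,\cdot)$ to $\R^n$ as a positively one-homogeneous function. The Lipschitz condition is no restriction for lower semicontinuous energies with linear growth, since $W$ is then quasiconvex. In case (NL) we also consider the cohesive growth conditions
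\begin{itemize}
\item[(H3)] $W(\xi)\ge K^{-1}|\xi|-K$ and $K^{-1}(1\wedge|\zeta|)\le g(\zeta,\nu)\le K(1\wedge|\zeta|)$.
\end{itemize}
Under (H3), as in \cite{CFI24,Col26}, $\Fm$ is defined by \eqref{e:F} on $(GBV\cap L^1(\Omega))^N$ and is $+\infty$ on the rest of $L^1$.

A \emph{phase-field integrand} is a continuous function $L\colon[0,1]\times\R^{N\times n}\times\R^n\to[0,\infty)$ such that, for some $C>0$,
\[
C^{-1}(|\PP\xi|^2+|e|^2)-C\le L(v,\xi,e)=L(v,\PP\xi,e)\le C(1+|\PP\xi|^2+|e|^2).
\]
The functional \eqref{e:Fk} is defined on $H^1(\Omega;\R^N)\times H^1(\Omega;[0,1])$ and extended by $+\infty$.

\begin{theorem}\label{t:main}
Let $N\ge2$ and assume \textup{(NL)} and \textup{(H1)--(H3)}. The following are equivalent.
\begin{itemize}
\item[(a)] $\Fm(\cdot;\Omega)$ is lower semicontinuous in $L^1(\Omega;\R^N)$ for every $\Omega$.
\item[(b)] There are phase-field integrands $L_k$ such that, for every $\Omega$ and every $(u,v)\in L^1(\Omega;\R^{N+1})$,
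\begin{equation}\label{e:gamma}
\Gamma\text{-}\lim_{k\to\infty}\Fm_k(u,v;\Omega)=
\begin{cases}\Fm(u;\Omega)&\text{if $v=1$ a.e.},\\+\infty&\text{otherwise.}\end{cases}
\end{equation}
\end{itemize}
The integrands can be chosen so that
\begin{equation}\label{e:extra}
L_k(v,\xi,e)\ge k(1-v),\qquad L_k(1,\xi,e)=W(\xi)\quad\text{if }|\xi|+|e|\le k,
\end{equation}
and so that $\sup_k(\Fm_k(u_k,v_k;\Omega)+\|u_k\|_{L^1})<\infty$ implies that a subsequence of $u_k$ converges a.e.
\end{theorem}

\begin{theorem}\label{t:BD}
Assume \textup{(LE)}, \textup{(H1)} and \textup{(H2)}. Then $\Fm(\cdot;\Omega)$ is $L^1$-lower semicontinuous on $BD(\Omega)$ for every $\Omega$ if and only if there are phase-field integrands $L_k$ such that \eqref{e:gamma} holds for every $\Omega$ and every $(u,v)\in BD(\Omega)\times L^1(\Omega)$. They can be chosen to satisfy \eqref{e:extra}.
\end{theorem}

For the model \eqref{e:G} we also allow superlinear growth:
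\begin{itemize}
\item[(H1$'$)] $W$ is continuous and $0\le W(\xi)\le K(1+|\xi|^2)$;
\item[(H2$'$)] $g$ is continuous, $g(-\zeta,-\nu)=g(\zeta,\nu)$, $g(0,\nu)=0$, and
\[
g(\zeta,\nu)\ge K^{-1}g_*(|\zeta|),\qquad |g(\zeta,\nu)-g(\zeta',\nu)|\le Kg_*(|\zeta-\zeta'|)\qquad\text{for }|\nu|=1,
\]
where $g_*$ is continuous, nondecreasing, subadditive, and vanishes exactly at $0$.
\end{itemize}
No coercivity of $W$ is required, so linearized elasticity is included. Set
\[
\Em(u):=\int_\Omega W(\nabla u)\dd x+\int_{J_u}g([u],\nu_u)\dd\Hn\qquad\text{if }u\in SBV(\Omega;\R^N),\ \nabla u\in L^2,
\]
and $\Em(u):=+\infty$ otherwise. Let $\overline\Em$ be its lower semicontinuous envelope in $L^1$. Fix $\eta_\eps\ge0$ with $\eta_\eps/\eps\to0$. For $(u,v)\in H^1(\Omega;\R^N\times[0,1])$, let $\Gm_\eps(u,v)$ be the infimum over $w\in H^1(\Omega;\R^N)$ of the sum of \eqref{e:G} and of the optional coercive term $\eta_\eps\int_\Omega(|\nabla u|^2+|\nabla v|^2+|\nabla w|^2)\dd x$. Otherwise let $\Gm_\eps(u,v):=+\infty$.

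\begin{theorem}\label{t:explicit}
Let $N\ge1$ and assume either \textup{(H1)--(H2)} or \textup{(H1$'$)--(H2$'$)}. Then, as $\eps\to0$, $\Gm_\eps$ $\Gamma$-converges to the functional equal to $\overline\Em(u)$ if $v=1$ a.e., and to $+\infty$ otherwise. If $\Fm$ is a lower semicontinuous energy as in Theorem~\ref{t:main}, with $N=1$ allowed, then $\overline\Em=\Fm$. If it is as in Theorem~\ref{t:BD}, then $\overline\Em=\Fm$ on $BD(\Omega)$.
\end{theorem}

We turn to \eqref{e:classical}, under the assumptions of \cite{Col26}. Thus $f^2(t)=l(t)/Q(1-t)$, where $l,Q,\omega\in C^0([0,1];[0,\infty))$ vanish exactly at $0$ and $l(1)=1$. The function $\omega$ is nondecreasing, $Q$ is nondecreasing near $0$, and $f$ is nondecreasing near $0$ and near $1$. Moreover $\omega(t)/Q(t)\to\varsigma^2$ as $t\downarrow0$, with $\varsigma\in(0,\infty)$. We call such $l,Q,\omega$ \emph{admissible}. The function $\varphi$ is continuous, nondecreasing, bounded and vanishes exactly at $0$; rescaling $Q$, we normalize $\varphi'(0)=1$. Finally, $\gamma$ is a norm, and $\Phi\geq0$ is continuous with two-sided quadratic growth and $\Phi(t\xi)/t^2\to\Phi_\infty(\xi)$ uniformly for $|\xi|=1$.

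By \cite[Theorem 2.1]{Col26}, the $\Gamma$-limit of \eqref{e:classical} has the surface density
\begin{equation}\label{e:cell}
g_\Phi(\zeta,\nu)=\inf\liminf_{j\to\infty}\int_{Q^\nu}\Big(\eps_jf^2(v_j)\Phi_\infty(\nabla u_j)+\frac{\omega(1-v_j)}{4\eps_j}+\eps_j\gamma(\nabla v_j)^2\Big)\dd x .
\end{equation}
Here $Q^\nu$ is a centred unit cube with a face orthogonal to $\nu$, and the infimum is over $\eps_j\to0$ and $(u_j,v_j)\to(u_{\zeta,\nu},1)$ in $L^1$. Let $\rho$ be a norm on $\R^N$ with dual norm $\rho^\circ$. By \cite[Proposition 3.7]{Col26},
\begin{equation}\label{e:split}
g_\Phi(\zeta,\nu)=\gamma(\nu)\,g_\scal(\rho(\zeta))\qquad\text{if}\quad\Phi_\infty(\xi)=\sup\{\gamma(\xi^{\mathsf T}a)^2:\rho^\circ(a)\le1\},
\end{equation}
where
\begin{equation}\label{e:gscal}
g_\scal(s):=\inf\int_0^1\big(\omega(1-\beta)f^2(\beta)|\alpha'|^2+\omega(1-\beta)|\beta'|^2\big)^{1/2}\dd t .
\end{equation}
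The last infimum is over $(\alpha,\beta)\in H^1((0,1);\R\times[0,1])$ with $\alpha(0)=0$, $\alpha(1)=s$ and $\beta(0)=\beta(1)=1$. The coefficient $\omega(1-\beta)f^2(\beta)$ is extended by $\varsigma^2$ at $\beta=1$.

\begin{theorem}\label{t:classical}
\begin{itemize}
\item[(i)] A function $g_0\colon[0,\infty)\to[0,\infty)$ equals $g_\scal$ for some admissible potentials if and only if it is concave and bounded, $g_0(0)=0$, and $\varsigma:=g_0'(0)\in(0,\infty)$. In this case $\omega$ can be any continuous nondecreasing function that vanishes exactly at $0$ and satisfies $2\int_0^1\sqrt\omega=g_0(\infty)$. One then takes $Q=\omega/\varsigma^2$ and
\begin{equation}\label{e:inversion}
l(t)=\frac1{\varsigma^2}\Big[H^{-1}\Big(\int_0^{1-t}\sqrt\omega\Big)\Big]^2,\qquad
H(q):=\frac1\pi\int_{\{g_0'>q\}}g_0'(s)\arccos\frac q{g_0'(s)}\dd s .
\end{equation}
\item[(ii)] For every choice of the data in \eqref{e:classical}, the function $t\mapsto g_\Phi(t\zeta,\nu)$ is nondecreasing on $[0,\infty)$. For $\zeta\neq0$ its limit at infinity is $\gamma(\nu)g_\scal(\infty)$, which does not depend on $\zeta$.
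\end{itemize}
\end{theorem}

By \eqref{e:split}, part (i) reconstructs $\gamma(\nu)g_0(\rho(\zeta))$ for all such $g_0$ and all norms $\gamma,\rho$. Remark~\ref{r:examples} gives lower semicontinuous energies that violate (ii).

\subsection{Some technical results}

We fix once and for all a dense sequence $(\zeta_i,\nu_i)_{i\geq1}$ in $(\R^N\setminus\{0\})\times\Sf^{n-1}$. Two matrices $A^0,A^1$ in the range of $\PP$ are called \emph{incompatible} if $A^1-A^0\ne\PP(b\otimes e)$ for all $b\in\R^N$ and $e\in\R^n$. The next lemma is the only place where $N\geq2$ is used.

\begin{lemma}\label{l:wells}
Let $N\ge2$ and $k\geq1$. There are $\tau\in\Sf^{n-1}$ and $a_1,\dots,a_k\in\R^N$ such that $A_i^0:=\PP(a_i\otimes\tau)$ and $A_i^1:=\PP(\zeta_i\otimes\nu_i)$ are incompatible for each $i\le k$. Moreover $\tau$ is parallel to none of $\nu_1,\dots,\nu_k$.
\end{lemma}

\begin{proof}
In case (NL), take $\tau$ parallel to none of the $\nu_i$, and $a_i$ not parallel to $\zeta_i$. Then $A_i^1-A_i^0$ has rank two.

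In case (LE), take $\tau$ parallel to none of the $\nu_i,\zeta_i$. For each $i$ there is a unit vector $\tau'\perp\tau$ with $q:=(\zeta_i\cdot\tau')(\nu_i\cdot\tau')\ne0$. Let $a_i:=-tq\tau$. The quadratic form of $A_i^1-A_i^0$, restricted to the span of $\tau$ and $\tau'$, has determinant $tq^2+O(1)$. It is therefore definite for large $t$. But the form $x\mapsto(b\cdot x)(e\cdot x)$ is not definite on any plane.
\end{proof}

In case (NL), the following estimate is a special case of \cite[Theorem 14]{BJ15}. We give a proof, by compactness and covering as there, that applies to both kinematics. All cubes below have sides parallel to the axes.

\begin{lemma}\label{l:transition}
Let $A^0,A^1$ be incompatible. For every sufficiently small $\varrho\in(0,\frac14|A^1-A^0|)$ the following holds. Given a cube $Q$ and $y\in H^1(Q;\R^N)$, set
\[
\mathsf A:=\{x\in Q:|\PP\nabla y-A^1|\le\varrho\},\qquad\mathsf T:=\{x\in Q:\dist(\PP\nabla y,\{A^0,A^1\})>\varrho\}.
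\]
Then
\[
\min\{|\mathsf A|,|Q\setminus\mathsf A|\}\le\frac1\varrho\int_{\mathsf T}(1+|\PP\nabla y|^2)\dd x .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We claim that, for all small $\varrho$,
\begin{equation}\label{e:balanced}
2^{-n-1}\le\frac{|\mathsf A|}{|Q|}\le1-2^{-n-1}\quad\Longrightarrow\quad\int_{\mathsf T}(1+|\PP\nabla y|^2)\dd x\ge\varrho|Q| .
\end{equation}
By scaling, let $Q$ be the unit cube. Suppose that \eqref{e:balanced} fails for $y_j$ and $\varrho_j\to0$. Then $|\mathsf T_j|\to0$ and $\dist(\PP\nabla y_j,\{A^0,A^1\})\to0$ in $L^2(Q)$. Subtracting constants or infinitesimal rigid motions, and using the Poincar\'e or the Korn inequality, we may assume that $y_j\to y$ weakly in $H^1$ and strongly in $L^2$.

Let $\mathbb By$ be the component of $\PP\nabla y$ orthogonal to $A^1-A^0$, so that $\mathbb By_j\to0$ in $L^2$. By incompatibility, the symbol of $\mathbb B$ is injective at every nonzero frequency. Plancherel's theorem then gives, for $\psi\in C_c^\infty(Q)$,
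\[
\|\nabla(\psi(y_j-y_{j'}))\|_{L^2}\le C\|\mathbb B(\psi(y_j-y_{j'}))\|_{L^2}\to0\qquad\text{as }j,j'\to\infty .
\]
Thus $\nabla y_j\to\nabla y$ in measure, and $\PP\nabla y\in\{A^0,A^1\}$ a.e. Since $\mathbb By=0$, the map $y$ is smooth, so $\PP\nabla y$ is constant. Hence $|\mathsf A_j|$ tends to $0$ or to $1$, a contradiction.

\textbf{Step 2.} Let $E$ be the one of the sets $\mathsf A$ and $Q\setminus\mathsf A$ with smaller measure. Consider the maximal dyadic subcubes $Q'$ of $Q$ with $|E\cap Q'|\ge2^{-n-1}|Q'|$. They are disjoint and cover almost all of $E$. Each satisfies $|E\cap Q'|\le|Q'|/2$, by maximality or, if $Q'=Q$, by the choice of $E$. Apply \eqref{e:balanced} in each $Q'$ and sum.
\end{proof}

A \emph{model function} is a finite sum
\begin{equation}\label{e:model}
\hat u=u_0+\sum_\ell\psi_\ell\,u_{\zeta_{i_\ell},\nu_{i_\ell}}(\cdot-x_\ell)
\end{equation}
of the following kind. The map $u_0$ belongs to $C^\infty(\R^n;\R^N)$. The balls $B_\ell'\Subset B_\ell\Subset\Omega$ are centred at $x_\ell$, and the $B_\ell$ are disjoint. The function $\psi_\ell\in C_c^\infty(B_\ell;[0,1])$ equals $1$ on $B_\ell'$. Let $D_\ell'\subset D_\ell$ be the sections of these balls by $x_\ell+\Pi_{\nu_{i_\ell}}$, and set
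\[
\widehat\Fm(\hat u):=\int_\Omega W(\nabla\hat u)\dd x+\sum_\ell\Big(g(\zeta_{i_\ell},\nu_{i_\ell})\Hn(D_\ell')+K|\zeta_{i_\ell}|\Hn(D_\ell\setminus D_\ell')\Big).
\]
By (H2) we have $\Em(\hat u)\le\widehat\Fm(\hat u)$.

\begin{lemma}\label{l:density}
Assume \textup{(H1)--(H2)}. For every $u\in X(\Omega)$ there are model functions $\hat u_j\to u$ in $L^1$ with $\limsup_j\widehat\Fm(\hat u_j)\le\Fm(u;\Omega)$. Under \textup{(NL)} and \textup{(H3)} the same holds for every $u\in L^1$ with $\Fm(u;\Omega)<\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Flattening the jump set.} Let $u\in X(\Omega)$ and $\eta\in(0,\frac12)$. The measure $\mathfrak j:=|[u]|\Hn\res J_u$ is finite. At $\mathfrak j$-a.e.\ $x$, the measures $\mathfrak j$, $|\PP Du|$ and $g([u],\nu_u)\Hn\res J_u$ have $(n-1)$-dimensional densities $|[u]|$, $|\PP([u]\otimes\nu_u)|$ and $g([u],\nu_u)$. For such $x$ choose $(\zeta_i,\nu_i)$ close to $([u](x),\nu_u(x))$, and put $\bar u:=u^-(x)+u_{\zeta_i,\nu_i}(\cdot-x)$. If the choice is close enough, then for all small $r$, with $B=B_r(x)$, $B'=B_{(1-\eta)r}(x)$ and $D=B\cap(x+\Pi_{\nu_i})$,
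\begin{gather}
\int_B|u-\bar u|\dd y\le\eta^2r\,\mathfrak j(B),\qquad|\PP Du|(B\setminus B')\le n\eta\,\mathfrak j(B),\label{e:ball1}\\
|\zeta_i|\Hn(D)\le2\mathfrak j(B),\qquad g(\zeta_i,\nu_i)\Hn(D)\le\int_{J_u\cap B}g([u],\nu_u)\dd\Hn+\eta\,\mathfrak j(B).\label{e:ball2}
\end{gather}
By the Vitali--Besicovitch theorem there are finitely many disjoint such balls $B_\ell\Subset\Omega$ with $\mathfrak j(\Omega\setminus\bigcup B_\ell)\le\eta$ and $\sum|B_\ell|\le\eta$. Take cut-off functions $\psi_\ell$ as in \eqref{e:model}, with $|\nabla\psi_\ell|\le2/(\eta r_\ell)$. Let $u_1$ be the sum over $\ell$ in \eqref{e:model}, and set
\[
w:=u+\sum_\ell\psi_\ell(\bar u_\ell-u)-u_1 .
\]
Then $\|w+u_1-u\|_{L^1}\le C\eta$, with $C$ independent of $\eta$. Moreover $\PP Dw+\PP\nabla u_1\,\mathcal L^n=\mathfrak m$, where
\[
\mathfrak m:=\Big(1-\sum_\ell\psi_\ell\Big)\PP Du+\sum_\ell\PP\big((\bar u_\ell-u)\otimes\nabla\psi_\ell\big)\mathcal L^n .
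\]
This measure equals $\PP Du$ outside the balls, and by \eqref{e:ball1} it has mass at most $C\eta$ in their union. Writing $\mathfrak m=\mathfrak m^a\mathcal L^n+\mathfrak m^s$, we obtain
\begin{equation}\label{e:diffuse}
\int_\Omega W(\mathfrak m^a)\dd x+\int_\Omega W^\infty(\mathrm d\mathfrak m^s)\le\int_\Omega W(\nabla u)\dd x+\int_\Omega W^\infty(\mathrm dD^cu)+C\eta .
\end{equation}

\textbf{Step 2. Mollification.} Extend $w$ outside $\Omega$ by a $W^{1,1}$ function with the same trace. The model functions $\hat u_h:=w*\phi_h+u_1$ satisfy $\PP\nabla\hat u_h=\mathfrak m^a+f_h+o(1)$ in $L^1(\Omega)$, where $f_h:=\mathfrak m^s*\phi_h$. As $h\to0$, we have $f_h\to0$ a.e., and $f_h\mathcal L^n\to\mathfrak m^s$ strictly in $\Omega$. Since $W$ is Lipschitz, for each $t>0$ there is $C_t$ such that $W(\xi)\le W^\infty(\xi)+t|\xi|+C_t$. Hence
\[
W(\mathfrak m^a+f_h)-W^\infty(f_h)-t|f_h|\le C_t+K|\mathfrak m^a| .
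\]
Apply Fatou's lemma to the left-hand side and Reshetnyak's continuity theorem to $\int W^\infty(f_h)$, and let $t\to0$. This shows that $\limsup_h\int_\Omega W(\nabla\hat u_h)$ is at most the left-hand side of \eqref{e:diffuse}. With \eqref{e:ball2} we get $\limsup_h\widehat\Fm(\hat u_h)\le\Fm(u;\Omega)+C\eta$, which proves the first assertion.

\textbf{Step 3. Extension to $GBV$.} Under (NL) and (H3), a function $u$ of finite energy has smooth truncations $\mathcal T_j(u)\in BV$ with $\mathcal T_j(u)\to u$ in $L^1$ and $\Fm(\mathcal T_j(u);\Omega)\to\Fm(u;\Omega)$. This is \cite[Proposition 4.6]{Col26}, whose proof uses only the growth bounds and the continuity of $g$. A diagonal argument concludes.
\end{proof}

\subsection{Construction of the integrands}\label{ss:construction}

Assume (H1)--(H2) and $N\ge2$, and fix $k$. The dependence of the parameters on $k$ is not displayed.

Take $\tau,a_i,A_i^0,A_i^1$ from Lemma~\ref{l:wells}. Take $\varrho\in(0,1)$ so that Lemma~\ref{l:transition} holds for all the pairs $A_i^0,A_i^1$ with $i\le k$. Let $\kappa_i\in C^0(\R^{N\times n};[0,1])$ be equal to $0$ on $\overline B_\varrho(A_i^0)$ and to $1$ on $\overline B_\varrho(A_i^1)$. Set
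\begin{equation}\label{e:parameters}
\begin{gathered}
R:=1+\max_{i\le k}|\zeta_i|,\qquad\bar a:=1+\sum_{i\le k}|a_i|,\qquad\delta:=\frac1{20k},\qquad\mu:=\frac{kR}\delta,\\
\beta:=\frac\varrho{4\bar a},\qquad\lambda:=\frac{\beta^{n-1}}{k^2\bar a},\qquad\Lambda:=R+3\bar a+\frac2\lambda .
\end{gathered}
\end{equation}
Let $m(t):=1\wedge(\dist(t,\Z)/\delta)$. Choose a continuous $1$-periodic function $\vartheta\ge0$ with
\begin{equation}\label{e:theta}
\{\vartheta>0\}\cap[0,1]=(2\delta,1-2\delta),\qquad\int_0^1\vartheta=1,\qquad\int_0^1|\vartheta-1|\le\frac1k .
\end{equation}

We use the rescaled phase field $s:=k(1-v)\in[0,k]$. Let $M\geq1$ and $\eps\in(0,k^{-2}]$. Where $s\in[i-1,i]$, define
\begin{align}
z&:=\kappa_i(\eps\PP\nabla u)\,\zeta_i,\notag\\
\Delta&:=m(s)\Big(\dist\big(\eps\PP\nabla u,\{A_i^0,A_i^1\}\big)-\frac\varrho2\Big)_+^2+\big(\eps|\PP\nabla u|+\eps|\nabla s|-\Lambda\big)_+^2,\notag\\
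L_k(v,\nabla u,\nabla v)&:=W\big(\nabla u-\vartheta(s)\,z\otimes\nabla s\big)+\vartheta(s)\,g(z,\nabla s)+\mu s+\frac M\eps\Delta .\label{e:Lk}
\end{align}
We call $\Delta$ the \emph{defect}. Since $\vartheta$ and $m$ vanish on $\Z$, the function $L_k$ is well defined and continuous. It is a phase-field integrand and satisfies \eqref{e:extra}. The constant $M$ is fixed in Proposition~\ref{p:rounding}, independently of $\eps$. The length $\eps=\eps_k$ is fixed afterwards, in Proposition~\ref{p:recovery}.

\section{Properties of the surface energy density of the classical models}

This section proves Theorem~\ref{t:classical} and is independent of the following ones. Given admissible potentials, we replace the variable $\beta$ in \eqref{e:gscal} by
\[
y:=\int_0^{1-\beta}\sqrt\omega\in[0,Y],\qquad Y:=\int_0^1\sqrt\omega,
\]
and set $\sigma(y):=\sqrt{\omega(1-\beta)}\,f(\beta)$. The function $\sigma$ is continuous on $[0,Y]$ and positive on $[0,Y)$, with $\sigma(0)=\varsigma$ and $\sigma(Y)=0$. The integral in \eqref{e:gscal} becomes the length $\int_0^1(\sigma(y)^2|\alpha'|^2+|y'|^2)^{1/2}\dd t$.

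The next formula is a form of the classical delay-time representation of first arrivals in a layered medium. In \cite{ACF2}, concavity of $g_\scal$ is obtained under additional monotonicity assumptions.

\begin{proposition}\label{p:dual}
For $p\in[0,\varsigma]$ let $y_p:=\min\{y:\sigma(y)=p\}$ and $T(p):=2\int_0^{y_p}(1-p^2/\sigma^2)^{1/2}\dd y$. Then
\[
g_\scal(s)=\inf_{0\le p\le\varsigma}\{ps+T(p)\}\qquad\text{for all }s\ge0 .
\]
\end{proposition}

\begin{proof}
If $\sigma\ge p\geq0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
(\sigma^2|\alpha'|^2+|y'|^2)^{1/2}\ge p\alpha'+(1-p^2/\sigma^2)^{1/2}|y'|,
\end{equation}
where $p/\sigma:=0$ if $p=0$. Given a competitor, apply this with $p:=\min_t\sigma(y(t))$. The function $y$ starts and ends at $0$ and reaches $y_p$. So the length is at least $ps+T(p)$.

Conversely, $y\equiv0$ shows that $g_\scal(s)\le\varsigma s$. Let $p<\varsigma$ and $0\leq d<y_p$, and consider the curve that goes from $y=0$ to $y=d$ and back with
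\[
\alpha'=\frac{p\,|y'|}{\sigma\sqrt{\sigma^2-p^2}} .
\]
Parametrized so that $\beta$ is piecewise affine, it is Lipschitz. Let $\alpha_d$ be its total increment of $\alpha$, which is continuous in $d$, with $\alpha_0=0$. Equality holds in \eqref{e:CS}, so its length is at most $p\alpha_d+T(p)$. If $\alpha_d=s$ for some $d$, we are done. Otherwise $\alpha_d<s$ for all $d$, and we insert at the level $y=d$ a segment on which $\alpha$ increases by $s-\alpha_d$. The resulting length is at most $ps+T(p)+(\sigma(d)-p)s$. Let $d\uparrow y_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classical}]
\textbf{Step 1. Necessity in (i).} By Proposition~\ref{p:dual}, $g_\scal$ is concave and $g_\scal(s)\le\varsigma s\wedge2Y$. Since $T$ is nonincreasing and positive on $[0,\varsigma)$, we also have $g_\scal(s)/s\to\varsigma$ as $s\downarrow0$.

\textbf{Step 2. Sufficiency in (i).} We use the identity
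\begin{equation}\label{e:sphere}
\frac2\pi\int_0^{\pi/2}\Big(1-\frac{q^2}{\cos^2\theta}\Big)_+^{1/2}\dd\theta=(1-q)_+\qquad(q\ge0).
\end{equation}
It is clear for $q=0$ and $q\geq1$. For $0<q<1$, put $x=\sin\theta$ and $b=\sqrt{1-q^2}$. The integral becomes
\[
\int_0^b\frac{\sqrt{b^2-x^2}}{1-x^2}\dd x=\int_0^b\frac{\mathrm dx}{\sqrt{b^2-x^2}}-q^2\int_0^b\frac{\mathrm dx}{(1-x^2)\sqrt{b^2-x^2}}=\frac\pi2-q^2\frac\pi{2q}.
\]

Let $g_0$ be as in the statement; it is nondecreasing. The function $H$ in \eqref{e:inversion} is continuous and strictly decreasing on $[0,\varsigma]$, with $H(0)=g_0(\infty)/2=Y$ and $H(\varsigma)=0$. Hence $l$ is continuous and increases from $0$ to $1$. The potentials are therefore admissible, and $\sigma=H^{-1}$.

On $(0,\infty)\times(0,\pi/2)$ consider the measure $\mathfrak n:=\pi^{-1}g_0'(s)\dd s\dd\theta$, which has mass $Y$. We have
\[
\mathfrak n(\{g_0'(s)\cos\theta>q\})=H(q)=|\{\sigma>q\}| .
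\]
So $\sigma$ on $(0,Y)$ has the same distribution as $g_0'(s)\cos\theta$ under $\mathfrak n$. Since $\sigma$ is decreasing, \eqref{e:sphere} gives
\[
T(p)=2\int_0^Y\Big(1-\frac{p^2}{\sigma^2}\Big)_+^{1/2}\dd y=2\int\Big(1-\frac{p^2}{g_0'(s)^2\cos^2\theta}\Big)_+^{1/2}\dd\mathfrak n=\int_0^\infty(g_0'-p)_+\dd s .
\]
Thus $ps+T(p)\ge ps+\int_0^s(g_0'-p)=g_0(s)$, with equality if $p$ is the right derivative of $g_0$ at $s$. By Proposition~\ref{p:dual}, $g_\scal=g_0$.

\textbf{Step 3. Proof of (ii).} Replacing $u_j$ by $tu_j$, with $t\in[0,1]$, does not increase the integral in \eqref{e:cell}. This gives monotonicity. Next, $g_\Phi$ is monotone in $\Phi_\infty$. As in \cite[Proposition 3.10]{Col26}, comparison with two densities of the form \eqref{e:split} gives
\[
\gamma(\nu)g_\scal(|\zeta|/C)\le g_\Phi(\zeta,\nu)\le\gamma(\nu)g_\scal(C|\zeta|)
\]
for some $C>0$. The value of the limit follows.
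\end{proof}

\begin{remark}\label{r:examples}
Let $W(\xi)=\sum_j|\xi^{\mathsf T}e_j|$ and $g(\zeta,\nu)=\sum_jh(|\zeta\cdot e_j|)$, where
\[
h(t)=1\wedge t\qquad\text{or}\qquad h(t)=\tfrac12\big(1\wedge t+\dist(t,2\Z)\big).
\]
Then (H1)--(H3) hold. The energy $\Fm$ is the sum of the total variations of the components of $u$, regarded as maps into $\R$ with the metric $h(|a-b|)$. So it is lower semicontinuous \cite{Amb90}. For $N\geq2$, the first choice has a toughness that depends on the direction of $\zeta$. The second is not monotone. By Theorem~\ref{t:classical}(ii), neither is a limit of \eqref{e:classical}.

An isotropic example in case (LE) is given by $h(t)=t_+\wedge G_++t_-\wedge G_-$, with $G_\pm>0$, and
\[
W(\xi)=\int_{\Sf^{n-1}}|\xi e\cdot e|\dd\Hn(e),\qquad g(\zeta,\nu)=2\int_{\Sf^{n-1}}(e\cdot\nu)_+\,h(\zeta\cdot e)\dd\Hn(e).
\]
This energy is lower semicontinuous by slicing. If $\theta$ is the angle between $\zeta$ and $\nu$, its toughness is proportional to $G_+(1+\cos\theta)+G_-(1-\cos\theta)$. For $G_+\ne G_-$ it takes different values in opening and in sliding.
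\end{remark}

\section{Lower bound}

We use the notation of Section~\ref{ss:construction}. In the next two results, $C$ denotes constants that may depend on $k$, but not on $\eps$, $M$, $\Omega$, $u$ or $v$.

Fix $(u,v)\in H^1(\Omega;\R^N\times[0,1])$ and a Lipschitz open set $\Omega'\Subset\Omega$ with $\dist(\Omega',\partial\Omega)>\sqrt n\,\eps$. For $i\le k$ set
\begin{align*}
\mathsf C_i&:=\{i-1+2\delta<s<i-2\delta\},&\mathsf O_i&:=\{s\notin[i-1+\delta,i-\delta]\},\\
\mathsf A_i&:=\{|\eps\PP\nabla u-A_i^1|\le\varrho\},&\mathsf T_i&:=\{\dist(\eps\PP\nabla u,\{A_i^0,A_i^1\})>\varrho\}.
\end{align*}
The sets $\mathsf C_i$ are disjoint, and their union is $\{\vartheta(s)>0\}$. The definition of $\Delta$ gives
\begin{align}
\eps|\nabla s|\le\Lambda+1+\Delta,\qquad1+|\eps\PP\nabla u|^2&\le C(1+\Delta)&&\text{in }\Omega,\label{e:cap}\\
1+|\eps\PP\nabla u|^2&\le C\Delta&&\text{in }\mathsf T_i\setminus\mathsf O_i .\label{e:tag}
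\end{align}

The field $z$ is only measurable. The key point is that on each $\mathsf C_i$ it is close to a function whose gradient is controlled by the defect.

\begin{lemma}\label{l:memory}
For each $i\le k$ there is a Lipschitz function $\chi_i\colon\Omega'\to[0,1]$ such that
\[
|\{x\in\Omega'\cap\mathsf C_i:z\ne\chi_i\zeta_i\}|+\eps\int_{\Omega'\cap\mathsf C_i}|\nabla\chi_i|\dd x\le C\int_\Omega\Delta\dd x .
\]
\end{lemma}

\begin{proof}
We drop the index $i$.

\textbf{Step 1. Oscillation of the phase field.} Let $Q\subset\Omega$ be a cube of side $h=r\eps$, and let $s_Q$ be the mean of $s$ on $Q$. The potential estimate for Sobolev functions and \eqref{e:cap} give, for a.e.\ $x\in Q$,
\[
|s(x)-s_Q|\le c_n\int_Q\frac{|\nabla s(y)|}{|x-y|^{n-1}}\dd y\le c_n'(\Lambda+1)r+\frac{c_n}\eps\int_Q\frac{\Delta(y)}{|x-y|^{n-1}}\dd y .
\]
Fix $r\in(0,1]$ with $c_n'(\Lambda+1)r\le\delta/4$. The values of $s$ on $\mathsf C$ and on $\mathsf O$ differ by at least $\delta$. So $|s-s_Q|\ge\delta/2$ on the whole of one of these two sets, and there the last term is at least $\delta/4$. Its integral over $Q$ is at most $C\int_Q\Delta$. Therefore
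\begin{equation}\label{e:CO}
\min\{|Q\cap\mathsf C|,|Q\cap\mathsf O|\}\le C\int_Q\Delta\dd x .
\end{equation}

\textbf{Step 2. Oscillation of the mode.} For $Q$ as in Step 1 let
\[
I(Q):=\frac1{|Q|}\int_{Q\cap\mathsf C}\int_Q|\one_{\mathsf A}(x)-\one_{\mathsf A}(y)|\dd y\dd x .
\]
Clearly $I(Q)\le|Q\cap\mathsf C|$. On the other hand, Lemma~\ref{l:transition} for $\eps u$, together with \eqref{e:cap} and \eqref{e:tag}, yields
\[
I(Q)\le2\min\{|Q\cap\mathsf A|,|Q\setminus\mathsf A|\}\le C\int_{Q\cap\mathsf T}(1+|\eps\PP\nabla u|^2)\dd x\le C|Q\cap\mathsf O|+C\int_Q\Delta\dd x .
\]
These two bounds and \eqref{e:CO} give $I(Q)\le C\int_Q\Delta$.

\textbf{Step 3. Conclusion.} Let $\tilde\chi:=\one_{\mathsf A}*\phi_{h/4}$. Since $\nabla\phi_{h/4}$ has integral zero,
\[
|\tilde\chi(x)-\one_{\mathsf A}(x)|+\eps|\nabla\tilde\chi(x)|\le\frac C{h^n}\int_{B_{h/4}(x)}|\one_{\mathsf A}(x)-\one_{\mathsf A}(y)|\dd y\qquad\text{for }x\in\Omega' .
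\]
Cover $\Omega'$ by the cubes of a grid of side $h/2$ that meet it. The concentric cubes of side $h$ lie in $\Omega$ and have bounded overlap. By Step 2,
\[
\int_{\Omega'\cap\mathsf C}\big(|\tilde\chi-\one_{\mathsf A}|+\eps|\nabla\tilde\chi|\big)\dd x\le C\int_\Omega\Delta\dd x .
\]
Set $\chi:=\cl(3\tilde\chi-1)$. Then $|\nabla\chi|\le3|\nabla\tilde\chi|$, and $\chi=\one_{\mathsf A}$ wherever $|\tilde\chi-\one_{\mathsf A}|\le\frac13$. Finally, $z=\one_{\mathsf A}\zeta_i$ on $\mathsf C\setminus\mathsf T$, and $|\mathsf C\cap\mathsf T|\le C\int_\Omega\Delta$ by \eqref{e:tag}.
\end{proof}

We can now replace any phase-field configuration by a sharp one of no greater energy.

\begin{proposition}\label{p:rounding}
There is $M$, depending on $k$ but not on $\eps$ or $\Omega$, with the following property. For all $(u,v)$ and $\Omega'$ as above there is $\tilde u\in SBV(\Omega';\R^N)$ such that
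\[
\Fm(\tilde u;\Omega')\le\Fm_k(u,v;\Omega),\qquad\|\tilde u-u\|_{L^1(\Omega')}\le\frac1k\Fm_k(u,v;\Omega).
\]
\end{proposition}

\begin{proof}
Let $\theta_i:=\int_0^{\cl(s-i+1)}\vartheta$. This function belongs to $H^1(\Omega;[0,1])$, and
\[
\{0<\theta_i<1\}=\mathsf C_i,\qquad\nabla\theta_i=\one_{\mathsf C_i}\vartheta(s)\nabla s .
\]
For $t\in(0,1)$ let $E_i^t:=\{\theta_i>t\}$, and define in $\Omega'$
\[
u^t:=u+\sum_{i\le k}\chi_i\zeta_i\,(\one_{E_i^t}-\theta_i).
\]
The factor $\one_{E_i^t}-\theta_i$ vanishes outside $\mathsf C_i$, and $s>2\delta$ on $\mathsf C_i$. Hence, by \eqref{e:parameters},
\[
\|u^t-u\|_{L^1(\Omega')}\le\frac R{2\delta}\int_\Omega s\dd x\le\frac1k\Fm_k(u,v;\Omega).
\]

For a.e.\ $t$ the sets $E_i^t$ have finite perimeter. Then $u^t\in SBV(\Omega';\R^N)$ and
\[
\nabla u^t=\nabla u-\sum_i\chi_i\zeta_i\otimes\nabla\theta_i+\sum_i(\one_{E_i^t}-\theta_i)\,\zeta_i\otimes\nabla\chi_i .
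\]
The $E_i^t$ are superlevel sets of $s$ at distinct levels, and $s$ has an approximate limit at $\Hn$-a.e.\ point. So their reduced boundaries are essentially disjoint. The function $u^t$ jumps only on these boundaries, and its jump on $\partial^*E_i^t$ is $\chi_i\zeta_i$ with respect to the inner normal. For a.e.\ $t$ this normal is $\nabla\theta_i/|\nabla\theta_i|$. The coarea formula and (H1) give
\[
\int_0^1\Fm(u^t;\Omega')\dd t\le\int_{\Omega'}\Big(W\big(\nabla u-\vartheta(s)\tilde z\otimes\nabla s\big)+\vartheta(s)g(\tilde z,\nabla s)\Big)\dd x+KR\sum_i\int_{\Omega'\cap\mathsf C_i}|\nabla\chi_i|\dd x,
\]
where $\tilde z:=\chi_i\zeta_i$ on $\mathsf C_i$ and $\tilde z:=z$ on $\{\vartheta(s)=0\}$.

Replacing $\tilde z$ by $z$ changes the first integrand only on $\{\tilde z\ne z\}$. There, by (H1), (H2) and \eqref{e:cap}, the change is at most $C|\nabla s|\le C(1+\Delta)/\eps$. Lemma~\ref{l:memory} therefore gives
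\[
\int_0^1\Fm(u^t;\Omega')\dd t\le\int_\Omega\Big(W\big(\nabla u-\vartheta(s)z\otimes\nabla s\big)+\vartheta(s)g(z,\nabla s)+\frac C\eps\Delta\Big)\dd x .
\]
Fix $M:=1\vee C$. The right-hand side is then at most $\Fm_k(u,v;\Omega)$, and we take $\tilde u:=u^t$ for a suitable $t$.
\end{proof}

\begin{theorem}\label{t:lower}
Let $\Fm$ be a lower semicontinuous energy as in Theorem~\ref{t:main} or Theorem~\ref{t:BD}. For every choice of $\eps_k\le k^{-2}$, the $\Gamma$-$\liminf$ inequality in \eqref{e:gamma} holds, for $u\in BD(\Omega)$ in the second case. The compactness assertion of Theorem~\ref{t:main} holds as well.
\end{theorem}

\begin{proof}
Let $(u_k,v_k)\to(u,v)$ in $L^1$. Passing to a subsequence, we may assume that the energies converge to a finite limit. Then $v=1$ by \eqref{e:extra}. Fix a Lipschitz open set $\Omega'\Subset\Omega$. For large $k$, Proposition~\ref{p:rounding} provides $\tilde u_k\to u$ in $L^1(\Omega')$, and
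\[
\Fm(u;\Omega')\le\liminf_k\Fm(\tilde u_k;\Omega')\le\lim_k\Fm_k(u_k,v_k;\Omega).
\]
Let $\Omega'\uparrow\Omega$; recall that membership in $GBV$ is a local property.

For compactness, (H3) shows that each truncation of each component of $\tilde u_k$ is bounded in $BV(\Omega')$. Since $\tilde u_k$ is bounded in $L^1(\Omega')$ and $\|\tilde u_k-u_k\|_{L^1(\Omega')}\to0$, a diagonal argument gives a subsequence of $u_k$ that converges a.e.\ in $\Omega$.
\end{proof}

In the model \eqref{e:G} the opening $u-w$ is already a Sobolev function, and no rigidity estimate is needed.

\begin{proposition}\label{p:lowerG}
The $\Gamma$-$\liminf$ inequality of Theorem~\ref{t:explicit} holds.
\end{proposition}

\begin{proof}
Let $G<\infty$ be the value of \eqref{e:G} at $(u,v,w)$. Put $\theta:=v(2-v)$, so that $1-\theta=(1-v)^2$ and
\[
\frac{(1-v)^2}\eps+\eps g(u-w,\nabla v)^2\ge2(1-v)g(u-w,\nabla v)=g(u-w,\nabla\theta).
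\]
Let $u^t:=w+(u-w)\one_{\{\theta>t\}}$. By the coarea formula,
\[
\int_0^1\int_{\Omega\cap\partial^*\{\theta>t\}}|u-w|\dd\Hn\dd t=\int_\Omega|u-w||\nabla\theta|\dd x<\infty .
\]
So for a.e.\ $t$ we have $u^t\in SBV(\Omega;\R^N)$ and $\nabla u^t\in L^2$. By Fubini's theorem and the coarea formula again,
\begin{gather*}
\int_0^1\Em(u^t)\dd t=\int_\Omega\big(\theta W(\nabla u)+(1-\theta)W(\nabla w)+g(u-w,\nabla\theta)\big)\dd x\le G,\\
\int_0^1\|u^t-u\|_{L^1}\dd t=\int_\Omega(1-v)^2|u-w|\dd x\le\sqrt\eps\,G .
\end{gather*}
Hence some $t$ satisfies $\Em(u^t)+\eps^{-1/4}\|u^t-u\|_{L^1}\le(1+\eps^{1/4})G$. Together with $\int_\Omega(1-v)^2\le\eps G$, this proves the claim.
\end{proof}

\section{Upper bound}

To open a crack of type $(\zeta_i,\nu_i)$, the field $s$ must first reach the $i$-th interval. We let it do so across the boundary of a thin lens. The normal of the lens is almost everywhere close to $\pm\tau$, so the transit mode is available there.

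\begin{proposition}\label{p:recovery}
The lengths $\eps_k\le k^{-2}$ can be chosen, independently of $\Omega$, so that the following holds. For every model function $\hat u$ there are Lipschitz pairs $(u_k,v_k)\to(\hat u,1)$ in $L^1$ with
\[
\limsup_{k\to\infty}\Fm_k(u_k,v_k;\Omega)\le\widehat\Fm(\hat u).
\]
\end{proposition}

\begin{proof}
In this proof, constants $C_k$ depend on $k$ but not on $\eps$, $\Omega$ or $\hat u$. Constants $c$ depend on $\hat u$ and $\Omega$ but not on $k$ or $\eps$. We assume from the start that $\eps\le\varrho/k$.

\textbf{Step 1. The lenses.} Consider the norm
\[
p(x):=|x\cdot\tau|+\beta\,|x-(x\cdot\tau)\tau|,
\]
with $\beta$ as in \eqref{e:parameters}, and let $P:=\{p\le1\}$. We have $|\nabla p|\le2$ and $B_{1/2}\subset P$. Both $|P|$ and the areas of the sections of $P$ orthogonal to $\tau$ are at most $c_n\beta^{1-n}$.

Two sets $y+rP$ and $y'+r'P$ with $y,y'\in\Pi_{\nu_i}$ are disjoint if and only if their sections by $\Pi_{\nu_i}$ are disjoint. Indeed, both conditions mean that $p(y-y')>r+r'$. For each $i\le k$ we apply Vitali's covering theorem in $\Pi_{\nu_i}$. We obtain finitely many disjoint lenses $y_j+r_jP\subset B_1$, with $y_j\in\Pi_{\nu_i}$, which cover $B_1\cap\Pi_{\nu_i}$ up to $\Hn$-measure $1/k$. Disjointness gives $\sum_jr_j^{n-1}\le2^{n-1}$. Taking the radii small, we also ensure that the total volume of the lenses is at most $1/(k^2\mu)$. These families do not depend on $\eps$.

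\textbf{Step 2. The construction.} The construction is local in each ball $B_\ell$. We describe it for a single ball $B=B_\ell$ centred at $0$, and drop the index $\ell$. Write $i=i_\ell$, $\zeta=\zeta_i$, $\nu=\nu_i$, and let $k\ge i$. Dilate the $i$-th family of lenses from $B_1$ to $B'$, keeping the notation $y_j+r_jP$. On the $j$-th lens set
\[
d(x):=r_j-p(x-y_j),\qquad q(x):=-\Big(\frac{(x-y_j)\cdot\tau}\eps\vee(-1)\Big)\wedge1,
\]
where the minus sign applies after truncation to $[-1,1]$. Outside the lenses set $d:=q:=0$. With $b(t):=\sum_{i'\le k}a_{i'}\cl(t-i'+1)$, define
\[
s:=\min\Big\{\frac d{\lambda\eps},\ i-1+\cl\Big(\frac{x\cdot\nu}\eps\Big)\Big\},\qquad U:=\lambda\,q\,b\Big(\frac d{\lambda\eps}\Big).
\]
Both functions are Lipschitz and vanish outside the lenses. The recovery pair is
\[
u_k:=u_0+\psi\,\zeta\,\cl\Big(\frac{x\cdot\nu}\eps\Big)+U,\qquad v_k:=1-\frac sk .
\]
We have $|U|\le\lambda\bar a\le1/k$ and $\int\mu s\dd x\le c/k$. In particular $(u_k,v_k)\to(\hat u,1)$ in $L^1$.

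Three thin sets appear:
\[
\Sigma_1:=B\cap\{0<x\cdot\nu<\eps\},\qquad\Sigma_2:=\{0<d<k\lambda\eps\},\qquad\Sigma_3:=\{d>0,\ |q|<1\}.
\]
By Step 1, $|\Sigma_2|\le c\beta^{1-n}k\lambda\eps$ and $|\Sigma_3|\le c\beta^{1-n}\eps$. Moreover $\eps|\nabla U|\le2\bar a\one_{\Sigma_2}+\lambda\bar a\one_{\Sigma_3}$. By the choice of $\lambda$,
\begin{equation}\label{e:U}
\int|\nabla U|\dd x\le c\,\beta^{1-n}k\bar a\lambda=\frac ck .
\end{equation}
Let $\Sigma$ be the set of points that belong to at least two of $\Sigma_1,\Sigma_2,\Sigma_3$. For large $k$,
\begin{equation}\label{e:Sigma}
|\Sigma|\le c\,C_k\,\eps^2 .
\end{equation}
For $\Sigma_1\cap\Sigma_3$ this holds because $\tau$ is not parallel to $\nu$. For the other two intersections, let $e\in\{\nu,\tau\}$. Within the $j$-th lens, the set $\Sigma_2\cap\{|(x-y_j)\cdot e|<\eps\}$ lies in a cylinder of height $2\eps$. Its base is $y_j+\{x'\in\Pi_e:|p(x')-r_j|\le(k+2)\eps\}$, which has area at most $cC_k\eps$.

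\textbf{Step 3. The integrand.} Since $\eps\le\varrho/k$, for large $k$ we have $\eps(|\nabla u_0|+|\zeta||\nabla\psi|)\le\varrho/4$ in $\Omega$. Then $\eps|\nabla u_k|+\eps|\nabla s|\le\Lambda$ a.e. So the second term of $\Delta$ vanishes, and $L_k\le C_k/\eps$. Almost every point outside $\Sigma$ is of one of three kinds.

\emph{Plateau:} $s\in\Z$. Then $\vartheta(s)=m(s)=0$, and $L_k=W(\nabla u_k)+\mu s$.

\emph{Transit:} $s=d/(\lambda\eps)\in(i'-1,i')$ for some $i'\le i$. The point lies in $\Sigma_2$, hence not in $\Sigma_1\cup\Sigma_3$. Thus $q=-\operatorname{sign}((x-y_j)\cdot\tau)$, and
\[
\eps\nabla u_k=\eps\nabla u_0+a_{i'}\otimes q\nabla d,\qquad|q\nabla d-\tau|=\beta .
\]
It follows that $|\eps\PP\nabla u_k-A^0_{i'}|\le\varrho/2$. So $z=0$ and $\Delta=0$, and again $L_k=W(\nabla u_k)+\mu s$.

\emph{Opening:} $s=i-1+x\cdot\nu/\eps\in(i-1,i)$. These points form the set $\Sigma_1':=(\Sigma_1\cap\{d>0\})\setminus\Sigma$. There $\nabla U=0$ and $\eps\nabla u_k=\eps\nabla u_0+\zeta\otimes\nu$. So $z=\zeta$ and $\Delta=0$, and
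\[
L_k=W\Big(\nabla u_0+\frac{1-\vartheta(s)}\eps\,\zeta\otimes\nu\Big)+\frac{\vartheta(s)}\eps\,g(\zeta,\nu)+\mu s .
\]

\textbf{Step 4. The energy.} The set $\Sigma_1'$ lies in the cylinder of height $\eps$ over $D'$, and $\nabla\hat u=\nabla u_0$ on it. By \eqref{e:theta},
\[
\int_{\Sigma_1'}(L_k-\mu s)\dd x\le\int_{\Sigma_1'}W(\nabla\hat u)\dd x+g(\zeta,\nu)\Hn(D')+\frac ck .
\]
Outside $\Sigma\cup\Sigma_1'$ we have
\[
L_k-\mu s=W(\nabla u_k)\le W(\nabla\hat u)+K|\nabla U|+\Big(\frac{K|\zeta|}\eps+c\Big)\one_{\Sigma_1}.
\]
The set $\Sigma_1\cap\{d>0\}$ contains the cylinders of height $\eps$ over $\{x'\in\Pi_\nu:p(x'-y_j)<r_j-2\eps\}$. By Step 1 and \eqref{e:Sigma},
\[
\frac1\eps|\Sigma_1\setminus\Sigma_1'|\le\Hn(D\setminus D')+\frac ck+cC_k\eps .
\]
Finally, $\int_\Sigma L_k\le cC_k\eps$. Adding these estimates, using \eqref{e:U} and summing over the balls, we obtain for large $k$
\[
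\Fm_k(u_k,v_k;\Omega)\le\widehat\Fm(\hat u)+c\Big(\frac1k+C_k\eps\Big).
\]
It suffices to take $\eps_k:=\min\{k^{-2},\varrho/k,1/(kC_k)\}$.
\end{proof}

We turn to the model \eqref{e:G}. We call $u$ \emph{piecewise Lipschitz} if there are finitely many distinct affine hyperplanes $S_j$ such that, on each component of $\R^n\setminus\bigcup S_j$, the map $u$ agrees in $\Omega$ with a Lipschitz function on $\R^n$.

\begin{proposition}\label{p:upperG}
Under the assumptions of Theorem~\ref{t:explicit}, $\Gamma$-$\limsup_\eps\Gm_\eps(u,1)\le\Em(u)$ for every piecewise Lipschitz $u$.
\end{proposition}

\begin{proof}
Let $e_j$ be a unit normal to $S_j$. Fix $\alpha>0$, a smooth map $w\colon\R^n\to\R^N$, and smooth positive functions $\lambda_j^\pm$ on $S_j$. For $y\in S_j$ and $t\ge0$ set
\[
v_j(y\pm\eps te_j):=1-\exp\Big(-\frac{(t-\alpha)_+}{\lambda_j^\pm(y)}\Big),
\]
and define
\[
v_\eps:=\min_jv_j,\qquad u_\eps:=\cl\Big(\frac{\dist(\cdot,\bigcup S_j)}{\alpha\eps}\Big)u .
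\]
These functions belong to $W^{1,\infty}(\Omega)$, and $(u_\eps,v_\eps)\to(u,1)$ in $L^1$. We have $u_\eps=u$ on $\{v_\eps>0\}$, and $\nabla v_\eps=0$ a.e.\ on $\{v_\eps=0\}$. So the first term of \eqref{e:G} is at most $\int_\Omega W(\nabla u)$, and the second tends to $0$. The coercive term is $O(\eta_\eps/\eps)$. The last two terms of \eqref{e:G} are at most
\begin{equation}\label{e:layers}
\sum_j\int_\Omega\Big(\frac{(1-v_j)^2}\eps+\eps\,g(u-w,\nabla v_j)^2\Big)\dd x .
\end{equation}

Let $S_j^\pm$ be the set of $y\in S_j$ such that $y\pm te_j\in\Omega$ for all small $t>0$, and let $u^\pm$ be the corresponding traces of $u$. Points of $S_j\cap\Omega$ belong to both sets. At $\Hn$-a.e.\ point of $S_j\cap\partial\Omega$ the hyperplane $S_j$ is tangent to $\partial\Omega$. Such a point belongs to exactly one of the two sets, and the opposite normal ray starts outside $\Omega$. Change variables to $(y,t)$ in \eqref{e:layers}. By dominated convergence, its limit is
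\[
\sum_j\sum_\pm\int_{S_j^\pm}\Big(\alpha+\frac{\lambda_j^\pm}2+\frac{g(u^\pm-w,\pm e_j)^2}{2\lambda_j^\pm}\Big)\dd\Hn .
\]
Let $\lambda_j^\pm\ge\alpha$ converge boundedly a.e.\ to $\alpha+g(u^\pm-w,\pm e_j)$, and then let $\alpha\to0$. This gives
\[
\Gamma\text{-}\limsup_{\eps\to0}\Gm_\eps(u,1)\le\int_\Omega W(\nabla u)\dd x+\sum_j\sum_\pm\int_{S_j^\pm}g(u^\pm-w,\pm e_j)\dd\Hn .
\]
Finally, let $w$ converge boundedly $\Hn$-a.e.\ to $u^-$ on each $S_j^-$, and to $u^+$ on each $S_j^+\setminus S_j^-$. Since $g(0,\cdot)=0$, the right-hand side tends to $\Em(u)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and \ref{t:BD}]
$\Gamma$-limits are lower semicontinuous, so lower semicontinuity is necessary. Conversely, define $L_k$ by \eqref{e:Lk}, with $M$ from Proposition~\ref{p:rounding} and $\eps_k$ from Proposition~\ref{p:recovery}. The lower bound and compactness are given by Theorem~\ref{t:lower}. The upper bound follows from Proposition~\ref{p:recovery}, Lemma~\ref{l:density} and the lower semicontinuity of the $\Gamma$-$\limsup$.
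\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
By Propositions~\ref{p:lowerG} and \ref{p:upperG}, it suffices to find, for each $u$ with $\Em(u)<\infty$, piecewise Lipschitz functions $u_j\to u$ in $L^1$ with $\limsup_j\Em(u_j)\le\Em(u)$. Under (H1)--(H2) we use the model functions of Lemma~\ref{l:density}.

Under (H1$'$)--(H2$'$) we use \cite[Theorem 1.1 and Corollary 2.1]{CFI23}. These results apply to $u\in SBV(\Omega;\R^N)$ with $\nabla u\in L^2$ and $\int_{J_u}g_*(|[u]|)\dd\Hn<\infty$. They provide $u_j\to u$ in $L^1$ with $\Em(u_j)\to\Em(u)$, where $u_j$ is affine on each simplex of a locally finite decomposition of $\R^n$. Such functions are piecewise Lipschitz in $\Omega$.

If $\Fm$ is lower semicontinuous, then $\Fm\le\Em$ gives $\Fm\le\overline\Em$, on $BD(\Omega)$ in case (LE). The opposite inequality follows from Lemma~\ref{l:density}.
\end{proof}

\end{document}
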